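\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Heat}{\mathsf{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent$\bullet$ {\sc Step #1}: #2.\\}

\title[Front acceleration with sexual reproduction]{Sharp front acceleration in the cane toads equation with sexual reproduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

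\begin{document}

\begin{abstract}
We study the invasion of a population whose diffusivity is a heritable trait, transmitted by Fisher's infinitesimal model of sexual reproduction. Formal expansions and simulations predict that the front advances like $t^{5/4}$, instead of the rate $t^{3/2}$ known for asexual populations. Dekens and Lavigne conjectured the precise position $4\sqrt{\lambda/3}\,t^{5/4}$, where $\lambda^2$ is the segregational variance. We prove this spreading law, together with the conjectured exponential profile of the leading edge, for every $\lambda>0$ and every bounded, compactly supported initial datum. The equation has no comparison principle. For the upper bound we follow the logarithmic derivative of the trait distribution from an individual back to its ancestors, as Calvez, Lepoutre and Poyato did for a model without space. This leads to a convex functional which decreases under dispersal and is almost non-increasing under reproduction. For the lower bound we use a sign-changing test function and the restoration of variance at birth.
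\end{abstract}

\maketitle

\section{Introduction}

\textit{Spatial sorting} is the accumulation of the most mobile individuals at the edge of an expanding population. If mobility is heritable, then the edge becomes more mobile from one generation to the next and the invasion accelerates, as observed for cane toads in Australia \cite{PBWS}. These animals reproduce sexually, and the standard description of a quantitative trait in that case is the \textit{infinitesimal model} of {\sc R. Fisher} \cite{F,BEV}. In that model, the trait of an offspring is the average of the traits of its parents plus an independent Gaussian deviation.

We consider the density $f(t,x,\theta)$ of individuals with position $x\in\R$ and diffusivity $\theta>\theta_0$, where $\theta_0>0$ is fixed. It solves
\begin{equation}\label{E-main}
\partial_tf=\theta\,\partial_x^2f+\B[f]-\varrho f,\qquad \varrho(t,x):=\int_{\theta_0}^\infty f(t,x,\theta)\,d\theta .
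\end{equation}
The last term describes local competition. The reproduction operator acts on the trait variable at each $(t,x)$ by
\begin{equation}\label{E-B}
\B[F](\theta):=\frac1{\int F}\iint G\Big(\theta-\frac{\theta_1+\theta_2}2\Big)F(\theta_1)F(\theta_2)\,d\theta_1\,d\theta_2,\qquad \B[0]:=0,
\end{equation}
where $G$ is the centered Gaussian density with variance $\lambda^2$. Densities are extended by zero below $\theta_0$, and offspring whose trait falls below $\theta_0$ are lost. We always assume that
\begin{equation}\label{E-data}
f(0)=f_0\geq0\ \mbox{ is bounded, has bounded support, and }\ \textstyle\iint f_0>0 .
\end{equation}
There is then a unique global solution (Lemma \ref{L-basic}).

The asexual version of \eqref{E-main}, in which $\B[f]$ is replaced by $f+\partial_\theta^2f$, was introduced in \cite{BCMV}. Its spreading rate $t^{3/2}$ was predicted in \cite{BCMMPRV}, and proved by {\sc N. Berestycki, C. Mouhot} and {\sc G. Raoul} \cite{BMR} and by {\sc E. Bouin, C. Henderson} and {\sc L. Ryzhik} \cite{BHR}. It was later shown in \cite{CHMT} that the formally predicted constant is too large, because the competition term slows the front down. These works rely on the linear equation obtained by dropping competition, and on its maximum principle.

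For the sexual model \eqref{E-main}, the rate $t^{5/4}$ was proposed in \cite{CCD} on the basis of simulations and a scaling argument. {\sc L. Dekens} and {\sc F. Lavigne} \cite{DL} then solved a formal asymptotic problem. They conjectured that the front is located at $y_ct^{5/4}$ and that, at $x=yt^{5/4}$ with $y\geq y_c$, the density is about $\exp[(1-(y/y_c)^{4/3})t]$ and the trait is about $a(y)\sqrt t$, where
\begin{equation}\label{E-constants}
y_c:=4\sqrt{\frac\lambda3},\qquad a(y):=\Big(\frac{3\lambda^2y^2}2\Big)^{1/3}.
\end{equation}
To our knowledge, neither an upper nor a lower bound of order $t^{5/4}$ has been proved. The obstacle is that $\B$ is $1$-homogeneous and not monotone. Thus \eqref{E-main} remains nonlinear at arbitrarily low density, and its solutions cannot be compared. The rigorous theory of the infinitesimal model mostly concerns populations without spatial structure \cite{CLP,CPS,KMP,HM}, or macroscopic descriptions valid for fast reproduction and constant diffusivity \cite{MR,R}. We are left with two questions:
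\begin{enumerate}[label={\bf(Q\arabic*)}]
\item Does sexual reproduction reduce the spreading exponent from $3/2$ to $5/4$?
\item Is $y_c$ the true constant, or does competition lower it, as in the asexual case?
\end{enumerate}
Our main result shows that both the exponent and the constant are correct.

\begin{theorem}\label{T-main}
Let $\lambda,\theta_0>0$ and let $f$ solve \eqref{E-main}--\eqref{E-data}.
\begin{enumerate}[label=(\roman*)]
\item {\bf (Ahead of the front)} For every $y>y_c$ there are $C,\delta>0$ such that
$$\varrho(t,x)\leq Ce^{-\delta|x|^{4/5}}\quad\mbox{for }t\geq1,\ |x|\geq yt^{5/4}.$$
\item {\bf (Behind the front)} Let $I$ be an open interval which meets $(-y_c,y_c)$. Then $\int_{t^{5/4}I}\varrho(t,x)\,dx\geq t^{-14}$ for all large $t$ and, for every $\delta\in(0,1)$,
$$\liminf_{t\to\infty}\ \sup\big\{\varrho(s,x):\ (1-\delta)t\leq s\leq t,\ x\in t^{5/4}I\big\}\geq1 .$$
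\item {\bf (Exponential profile)} For every non-empty open interval $I\subseteq\R$,
$$\lim_{t\to\infty}\frac1t\log\int_{t^{5/4}I}\varrho(t,x)\,dx=-\inf_{y\in I}\Big(\Big(\frac{|y|}{y_c}\Big)^{4/3}-1\Big)_+ .$$
\end{enumerate}
\end{theorem}

Items (i) and (ii) immediately give the position reached by every level below the carrying capacity.

\begin{corollary}\label{C-main}
For $h\in(0,1)$ set $X_h(t):=\sup\{x:\ \varrho(s,x)\geq h\mbox{ for some }s\in[1,t]\}$. Then
$$\lim_{t\to\infty}\frac{X_h(t)}{t^{5/4}}=4\sqrt{\frac\lambda3}.$$
\end{corollary}

We also identify $a(y)\sqrt t$ as the largest trait which is not exponentially rare. Note that $a(y_c)=2\lambda$.

\begin{theorem}\label{T-trait}
Let $y\geq0$, $\eta>0$ and $a:=a(\max\{y,y_c\})$. Among the individuals located in $\{x>yt^{5/4}\}$ at time $t$, the proportion with $\theta\geq(a+\eta)\sqrt t$ is at most $\exp(-\frac{\eta^2}{12\lambda^2}t+o(t))$, and the proportion with $|\theta-a\sqrt t|<\eta\sqrt t$ is $e^{-o(t)}$.
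\end{theorem}

\begin{remark}[About the origin of the method]
{\sc V. Calvez, T. Lepoutre} and {\sc D. Poyato} \cite{CLP} proved ergodicity for a time-discrete model with quadratic selection and no space variable. They conditioned on the trait of an individual, and wrote the logarithmic derivative of the density as an average of logarithmic derivatives over its ancestors. Our upper bound is built on this idea. Since \eqref{E-main} has no stabilizing selection, the contraction obtained in \cite{CLP} is not available. We use the ancestral average instead to propagate a differential Harnack inequality, in the spirit of \cite{LY}.
\end{remark}

\begin{remark}[About the scope]
The formal analysis in \cite{DL} also predicts that $\varrho\to1$ behind the front, gives the mean trait there, and describes the local trait distribution as Gaussian. We do not prove these finer statements. In particular, Theorem \ref{T-main}(ii) produces densities close to one in every window which is macroscopic in space and time, and not at every point.
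\end{remark}

Section \ref{S-strategy} explains the strategy, and Section \ref{S-prelim} collects elementary facts. Section \ref{S-B} contains the main inequality for $\B$. We combine it with dispersal in Section \ref{S-upper} to obtain the upper bounds. Section \ref{S-lower} proves the lower bounds and the two theorems, and Section \ref{S-conclusions} lists some perspectives. By the change of units in Appendix \ref{A-units}, we assume from now on that $2\lambda^2=1$. The resulting notation is listed in Table \ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{||l|l||}
\hline
{\bf Notation} & {\bf Meaning}\\ \hline
$G(z)=\pi^{-1/2}e^{-z^2}$ & Segregation kernel\\ \hline
$\gamma(z)=(2\pi)^{-1/2}e^{-z^2/2}$ & Gaussian equilibrium, $\B[\gamma]=\gamma$\\ \hline
$y_c=(128/9)^{1/4}$, $a(y)=(3y^2/4)^{1/3}$ & Constants \eqref{E-constants}; $a(y)^2/2=(y/y_c)^{4/3}$\\ \hline
$S(t,x)=\frac12\big(3x^2/(4t)\big)^{2/3}$ & Cost function; $S(t,yt^{5/4})=(|y|/y_c)^{4/3}t$\\ \hline
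$\Heat_t=e^{t\theta\partial_x^2}$ & Dispersal semigroup\\ \hline
$\chi(z)=z^2-(|z|-M)_+^2$ & Truncated square (Huber function), $M\geq1$\\ \hline
$\PP_u$, $\E_u$ & Law of the parents, see \eqref{E-parents}\\ \hline
$\Gamma$, $\N$ & Harnack weight and functional, Definition \ref{D-N}\\ \hline
\end{tabular}
\caption{List of notations}\label{tab}
\end{table}

\section{Motivation and strategy of the proof of Theorem \ref{T-main}}\label{S-strategy}

This section is heuristic, and none of its claims is used in the proofs.

\subsection{A hidden conservation law}
Following \cite{DL}, suppose that $f\approx e^{t-S}\gamma(\theta-b)$ ahead of the front, for some functions $S$ and $b$ of $(t,x)$. At leading order,
$$\partial_tS+b(\partial_xS)^2=0,\qquad \partial_tb+2b\,\partial_xS\,\partial_xb=(\partial_xS)^2 .$$
The quantity $S-b^2/2$ is constant along the characteristics $\dot x=2b\,\partial_xS$. Setting it to zero gives $b^3=3x^2/(4t)$ and the function $S$ of Table \ref{tab}. Therefore the upper bound should follow from an inequality of the form
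\begin{equation}\label{E-heuristic}
\varrho\,e^{b^2/2}\lesssim e^{t}.
\end{equation}
A pointwise Gaussian bound on $f$ does not propagate such an inequality. Indeed, the effect of $\B$ on a rare trait depends on whether its carriers form the local majority, and an upper bound on $f$ does not record this. The logarithmic derivative $\partial_\theta\log f$ does carry information of this kind.

\subsection{Logarithmic derivatives along the pedigree}
In the absence of selection, the identity of \cite[Section 2.3]{CLP} reads
\begin{equation}\label{E-CLP}
\Big(\log\frac{\B[F]}\gamma\Big)'(u)=\frac12\,\E_u\Big[\Big(\log\frac F\gamma\Big)'(u_1)+\Big(\log\frac F\gamma\Big)'(u_2)\Big],
\end{equation}
where $(u_1,u_2)$ are the parents of an individual with trait $u$; see \cite{Bl} for the related projection formula for sums of independent variables. It expresses that a shift of the offspring is compensated by half of that shift in each parent.

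Dispersal is adapted to dilations of the trait rather than to shifts, because $1+\theta\partial_\theta$ annihilates the exponent $x^2/(4\theta t)$ of the heat kernel. We therefore dilate the offspring, and each parent by half as much. This singles out the quantity
$$\log f+\theta\,\partial_\theta\log f+\theta^2/2 .$$
For $f=\varrho\,\gamma(\theta-b)$ it equals $\log(\varrho e^{b^2/2})-(\theta-b)^2$ up to a constant, so it detects \eqref{E-heuristic}.

\subsection{Outline}
An error of order one per generation in this quantity would give the exponent $5/4$ with a wrong constant. To remove such errors we add a corrector $\frac34\chi(\partial_\theta\log f)$, exponentiate, and take the $L^2$ norm. Dispersal decreases the resulting functional (Lemma \ref{L-heat}). For reproduction there is a dichotomy at large traits (Proposition \ref{P-B}): either the offspring contributes little, or the parental distribution is nearly Gaussian and the errors cancel.

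For the lower bound we test the equation against $(\theta-b)K$, where $b$ and $K$ depend on $x-ct$. Reproduction acts linearly on this moment. Dispersal increases it as long as the local variance is not much below one, and a second corrector shows that this holds on average.

\section{Preliminaries}\label{S-prelim}

The function $\chi$ is even and convex, and it satisfies
\begin{equation}\label{E-chi}
0\leq\chi(z)\leq\min\{z^2,2M|z|\},\qquad|\chi'|\leq2M,\qquad0\leq\chi''\leq2,\qquad\chi(2z)-\chi(z)\leq3z^2 .
\end{equation}

\subsection{Moments of the reproduction operator}
If $F$ is a probability density, then $\B[F]$ is the density on $\R$ of $\frac12(\theta_1+\theta_2)+\xi$, where $\theta_1,\theta_2\sim F$ and $\xi\sim G$ are independent. Hence $\B$ preserves mass and mean, is Lipschitz continuous on $L^1_+(\R)$, and satisfies $\int e^\theta\B[F]\leq e^{1/4}\int e^\theta F$.

\begin{lemma}[Restoration of variance]\label{L-variance}
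Let $F\geq0$ have finite mass and second moment, let $b\in\R$, and write $z=\theta-b$. Then
$$\int_\R\chi(z)(\B[F]-F)\,d\theta\geq\int_\R\Big(\frac{1-z^2}2-\frac{2(1+z^2)}{M^2}\Big)F\,d\theta .$$
\end{lemma}

\begin{proof}
Take $b=0$ and $\int F=1$. First, $\int z^2(\B[F]-F)=\frac12(1-\operatorname{Var}F)\geq\frac12\int(1-z^2)F$. Next, set $r(z):=(|z|-M)_+^2$ and $m:=\frac12(\theta_1+\theta_2)$. By convexity $\E\, r(m)\leq\int rF$ and $\E\,m^2\leq\int z^2F$. By Taylor's formula,
$$r(m+\xi)-r(m)-r'(m)\xi\leq\xi^2\one_{|m|+|\xi|>M}\leq2\xi^2(m^2+\xi^2)/M^2 .$$
Taking expectations gives $\int r(\B[F]-F)\leq M^{-2}(\int z^2F+\frac32)$. Since $\chi=z^2-r$, the claim follows.
\end{proof}

\subsection{The Cauchy problem}
A solution is a non-negative $f\in C([0,\infty);L^1)$ which satisfies Duhamel's formula, with $\varrho$ bounded on bounded time intervals. Double integrals of functions of $(x,\theta)$ are over $\R\times(\theta_0,\infty)$.

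\begin{lemma}[Rough bounds]\label{L-basic}
There is a unique solution, and it satisfies
\begin{equation}\label{E-rough}
\|\varrho(t)\|_{L^1}+\|\varrho(t)\|_{L^\infty}\leq Ce^t,\qquad\iint e^\theta\big(f(t)+\B[f(t)]\big)\leq Ce^{2t}.
\end{equation}
Moreover, for $r\geq t\geq1$ and $x\in\R$,
\begin{align}
\varrho(t,x)&\leq C\sup_{t-1\leq s\leq t}\int_{|x'-x|\leq8r}\varrho(s,x')\,dx'+Ce^{-2r},\label{E-smoothing}\\
[\varrho(t)]_{C^{1/2}}&\leq C\sup_{t-1\leq s\leq t}(1+\|\varrho(s)\|_{L^\infty})\|\varrho(s)\|_{L^1}.\label{E-Holder}
\end{align}
\end{lemma}

\begin{proof}
For $\Lambda>0$, the map $f\mapsto(\Lambda-\min\{\varrho,\Lambda\})f+\B[f]$ is globally Lipschitz from $L^1_+$ to itself. So the equation with $\min\{\varrho,\Lambda\}$ in place of $\varrho$ has a unique non-negative solution, whose mass is at most $e^t\|f_0\|_{L^1}$. The kernel of $\Heat_\tau$ is bounded by $(4\pi\theta_0\tau)^{-1/2}$, and Duhamel's formula gives $\varrho\leq Ce^t$ with $C$ independent of $\Lambda$. The truncation is therefore inactive on $[0,T]$ for large $\Lambda$. This proves existence, uniqueness and the first bound.

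For such $T$ and $\Lambda$, keep the function $\varrho$ fixed and define $f^0:=0$ and
\begin{equation}\label{E-Picard}
f^{k+1}(t):=e^{-\Lambda t}\Heat_tf_0+\int_0^te^{-\Lambda(t-s)}\Heat_{t-s}\big[(\Lambda-\varrho)f^k+\B[f^k]\big](s)\,ds,\qquad\theta>\theta_0 .
\end{equation}
These Picard iterates are non-negative and converge to $f$ in $C([0,T];L^1)$. The densities $\varrho^k:=\int f^k\,d\theta$ are uniformly bounded, again by the bound on the kernel. By induction $\iint e^\theta f^k(t)\leq e^{2t}\iint e^\theta f_0$, and Fatou's lemma completes \eqref{E-rough}.

For \eqref{E-smoothing}, use Duhamel's formula on $[t-1,t]$ and drop the term $-\varrho f$. Traits $\theta>4r$ contribute at most $Ce^{2t-4r}$. For $\theta\leq4r$ and $|x-x'|>8r$, the kernel of $\Heat_\tau$ with $\tau\leq1$ is at most $C\tau^{-1/2}e^{-4r}$. The remaining part gives the first term of \eqref{E-smoothing}. Finally, \eqref{E-Holder} follows from Duhamel's formula because the kernel has $C^{1/2}$ seminorm at most $C\tau^{-3/4}$.
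\end{proof}

We will use the weak formulation
\begin{equation}\label{E-weak}
\frac d{dt}\iint Hf=\iint\big(\partial_tH+\theta\,\partial_x^2H-\varrho H\big)f+\iint H\,\B[f].
\end{equation}
By \eqref{E-rough}, it holds when $H$ and its weak derivatives $\partial_tH,\partial_xH,\partial_x^2H$ are bounded by a polynomial in $\theta$, locally in time. Once Proposition \ref{P-upper} is proved, an additional factor $e^{C|x|}$ is allowed in this bound.

\section{Some properties of the operator $\B$}\label{S-B}

In this section there is no space variable. Since $\B$ commutes with translations, we may work with a shifted trait $u=\theta-L$, where $L>0$. A function $F\geq0$ on $\R$ is called \textit{admissible} if it vanishes on $(-\infty,-L)$, is absolutely continuous on $(0,\infty)$, and satisfies
$$\int_\R e^uF\,du+\int_0^\infty(1+u)|F'|\,du<\infty .$$
On $(0,\infty)$ we set $q_F:=F'/F$ where $F>0$, and $q_F:=0$ elsewhere. Then $F'=q_FF$ almost everywhere on $(0,\infty)$.

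\begin{definition}[Harnack functional]\label{D-N}
We set
$$\Gamma(u,q):=\Big(\frac{u^2}2+uq+\frac34\chi(q)\Big)\one_{u>0},\qquad\Gamma_F(u):=\Gamma(u,q_F(u)),\qquad\N[F]:=\|Fe^{\Gamma_F}\|_{L^2(-L,\infty)}.$$
\end{definition}

\subsection{Control of tails}
The following lemma is the rigorous link between $\N$ and \eqref{E-heuristic}.

\begin{lemma}[Gaussian tails]\label{L-tail}
Let $F$ be admissible with mass $\varrho$. For all $\beta\geq0$ and $u\geq\beta+1$,
$$F(u)\leq e\big(\varrho+\N[F]e^{-\beta^2/2}\big)e^{-(u-\beta)^2/6}.$$
\end{lemma}

\begin{proof}
We may assume that $F(u)>0$ and that $W:=\N[F]+\varrho e^{\beta^2/2}$ is finite. Pick $u'\in(\beta,\beta+1)$ with $F(u')\leq\varrho\leq We^{-\beta^2/2}$. Where $F>0$ and $v>0$,
$$\frac d{dv}\Big(v\log\frac{F(v)}W+\frac{v^3}6\Big)\leq\log\frac{Fe^{\Gamma_F}}W\leq\frac12\Big(\frac{Fe^{\Gamma_F}}W\Big)^2,$$
and the right hand side has integral at most $\frac12$. Integrating backwards from $u$ shows that $F$ cannot vanish on $[u',u]$, and that
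$$u\log\frac{F(u)}W+\frac{u^3}6\leq\frac{u'^3}6-\frac{u'\beta^2}2+\frac12\leq-\frac{\beta^3}3+\frac\beta2+\frac23\leq-\frac{\beta^3}3+u .$$
We conclude because $\frac{u^2}6+\frac{\beta^3}{3u}-\frac{\beta^2}2=\frac{(u-\beta)^2(u+2\beta)}{6u}\geq\frac{(u-\beta)^2}6$.
\end{proof}

\subsection{The law of the parents}
Let $F$ be admissible with mass one, and set $g:=\B[F]$, which is smooth and positive. The parents $(u_1,u_2)$ of an individual with trait $u$ have the symmetric law
\begin{equation}\label{E-parents}
\PP_u(du_1\,du_2):=\frac{G(\Delta)F(u_1)F(u_2)}{g(u)}\,du_1\,du_2,\qquad\Delta:=u-\frac{u_1+u_2}2,\qquad d:=\frac{u_1-u_2}2 .
\end{equation}
Write $\mu:=\E_u\Delta$ and $D:=\E_u(\Delta^2+d^2)$. Differentiating \eqref{E-B} gives $q_g(u)=-2\mu$. Since $u_1=u-\Delta+d$ and $\E_ud=\E_u[d\Delta]=0$, we also have $\E_u(u_1-u)^2=D$. We abbreviate $q_1:=q_F(u_1)$ and
$$V:=\Gamma_F(u_1)-\Gamma_g(u).$$
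The next lemma is the version of \eqref{E-CLP} for dilations.

\begin{lemma}[Ancestral identity]\label{L-ancestral}
For $u\geq2$, with implicit constants depending only on $L$ and $M$,
\begin{align}
\E_uV&=\E_u\Big[\frac{3\Delta^2+d^2}2+\frac34\chi(q_1)\one_{u_1>0}\Big]-\frac34\chi(2\mu)-1+O(D/u),\label{E-ancestral}\\
\E_uV&\geq\E_u\Big[\frac{3\Delta^2+d^2}2\Big]-\frac94\mu^2-1-O(D/u).\label{E-ancestral-2}
\end{align}
\end{lemma}

\begin{proof}
If $h$ is Lipschitz and vanishes on $(-\infty,0]$, an integration by parts in $u_1$ gives
\begin{equation}\label{E-ibp}
\E_u[h(u_1)q_1]=-\E_u[h'(u_1)+h(u_1)\Delta].
\end{equation}
By Chebyshev's inequality $\PP_u(u_1\leq1)\leq4D/u^2$. By the Cauchy--Schwarz inequality it follows that $\E_u[(1+|\Delta|)\one_{u_1\leq1}]=O(D/u)$. Take $h(v)=v_+$ and recall that $u_1\geq-L$. Then
\begin{align*}
\E_u\Big[\Big(\frac{u_1^2}2+u_1q_1\Big)\one_{u_1>0}\Big]&=\E_u\Big[\frac{u_1^2}2-u_1\Delta\Big]-1+O(D/u)\\
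&=\frac{u^2}2-2u\mu+\E_u\Big[\frac{3\Delta^2+d^2}2\Big]-1+O(D/u),
\end{align*}
which proves \eqref{E-ancestral}. Next, take $h(v)=\min\{v_+,1\}$, so that $\E_u[h(u_1)q_1]=-\mu+O(D/u)$. By Jensen's inequality,
$$\E_u[\chi(q_1)\one_{u_1>0}]\geq\E_u\chi(h(u_1)q_1)\geq\chi(\mu)-O(D/u).$$
Now \eqref{E-ancestral-2} follows from the last inequality in \eqref{E-chi}.
\end{proof}

\subsection{The main inequality}

\begin{proposition}[Almost monotonicity under reproduction]\label{P-B}
For every $\eps>0$ there is $M\geq1$ with the following property. For every $L>0$ there is $C$ such that all admissible $F$ satisfy
$$\N[\B[F]]\leq(1+\eps)\,\N[F]+C\int F .$$
\end{proposition}

\begin{proof}
We may assume that $\int F=1$, that $\N[F]<\infty$, and that $\eps\leq\frac14$. Define
$$J(u):=\int_\R F(v)e^{\Gamma_F(v)}e^{-|u-v|}\,dv,\qquad\mbox{so that}\quad\|J\|_{L^2}\leq2\N[F].$$
We call $u$ \textit{critical} for $F$ if $g(u)e^{\Gamma_g(u)}>\eps J(u)$. We will choose $M=M(\eps)$, and then $u_*=u_*(\eps,L)$ independent of $F$, so that
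\begin{equation}\label{E-claim}
g(u)e^{2\Gamma_g(u)}\leq(1+\eps)\,\E_u\big[F(u_1)e^{2\Gamma_F(u_1)}\big]\quad\mbox{for all critical }u\geq u_* .
\end{equation}

\step{1}{Reduction to \eqref{E-claim}}
We have $\sqrt\pi\,g(u)\,\E_ue^{\Delta^2}=1$, and hence $g(u)\leq e^{-\mu^2}$. Also $\Gamma_g(u)\leq u^2/2+(2u+3M)|\mu|$ for $u>0$. Therefore $ge^{\Gamma_g}$ is bounded on $(-L,u_*)$ independently of $F$. Moreover, $\int g(u)\E_u[\varphi(u_1)]\,du=\int\varphi F$ for every $\varphi\geq0$. Splitting the remaining values of $u$ into critical and non-critical ones, we obtain from \eqref{E-claim} that
$$\N[g]^2\leq C+(1+\eps+4\eps^2)\N[F]^2\leq C+(1+\eps)^2\N[F]^2 .$$

\step{2}{Bounds at critical traits}
Set $Y:=V+\Delta^2-|u_1-u|$. By \eqref{E-parents}, at a critical $u$,
$$\E_ue^Y=\frac{J(u)}{\sqrt\pi\,g(u)e^{\Gamma_g(u)}}\leq\frac1\eps .$$
On the other hand, \eqref{E-ancestral-2} and $\mu^2\leq\E_u\Delta^2$ give
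$$\E_uY\geq\frac D4-\sqrt D-1-O(D/u)\geq\frac D5-\sqrt D-1,$$
once $u$ is large in terms of $L$ and $M$. By Jensen's inequality, $\mu^2\leq D\leq D_*$, where $D_*$ depends \textit{only on $\eps$}. Since $V\leq Y_++|u_1-u|$, and since $\E_uV$ is bounded below by \eqref{E-ancestral-2}, we also get
\begin{equation}\label{E-V}
\E_uV_+^2+\E_u|V|\leq C(\eps).
\end{equation}

\step{3}{Choice of $M$}
For $\mu\in\R$, let $\PP^\mu$ be the law of $(z_1,z_2)$ with density
$$G\Big(2\mu-\frac{z_1+z_2}2\Big)\frac{\gamma(z_1)\gamma(z_2)}{\gamma(2\mu)}.$$
It is the law \eqref{E-parents} for $F=\gamma$ and $u=2\mu$. Under $\PP^\mu$, the variables $\Delta$, $d$ and $z_1$ are Gaussian, with means $\mu,0,\mu$ and variances $\frac14,\frac12,\frac34$ respectively. We fix $M$ so large that
$$\delta_M:=\sup_{\mu^2\leq D_*}\frac34\,\E^\mu[z_1^2-\chi(z_1)]\qquad\mbox{satisfies}\qquad e^{2\delta_M}<1+\eps .$$
Suppose that \eqref{E-claim} fails for every $u_*$. Then it fails along a sequence of pairs $(F,u)$ with $u$ critical and $u\to\infty$, and we may assume that $\mu$ converges. We omit the index of the sequence.

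\step{4}{The parental distribution is locally Gaussian}
Set $\bar u:=u-2\mu$, $z_i:=u_i-\bar u$ and $\Omega:=\{|z_1|,|z_2|\leq R\}$. By Step 2, $\PP_u(\Omega^c)\leq C/R^2$. We take $R$ large enough that this is at most $\frac12$. A direct computation gives
$$\Gamma(\bar u+z,-z)=\frac{\bar u^2}2-\frac{z^2}2+\frac34\chi(z)\qquad\mbox{if }\bar u+z>0,$$
and $\Gamma_g(u)$ is the value of this expression at $z=2\mu$. On $\Omega$ and for large $u$, the function $\Gamma(u_1,\cdot)$ has slope at least $u/2$. Hence $|q_1+z_1|\leq2(|V|+C_R)/u$ on $\Omega$, and \eqref{E-V} yields
\begin{equation}\label{E-score}
\E_u[|q_1+z_1|\one_\Omega]\leq C_R/u .
\end{equation}
For $|z|\leq R$ define $h(z):=F(\bar u+z)/\gamma(z)$. Set $h_*:=\max h$ and $m_R:=\int_{-R}^Rh\gamma\leq\min\{h_*,1\}$. We have $|h'|\gamma=F|q_F+z|$, and $G(\Delta)\gamma(z_1)$ is bounded below on $\Omega$. Therefore \eqref{E-score} implies
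$$m_R\int_{-R}^R|h'|\leq C_R\,g(u)/u .$$
Since $g(u)\leq2g(u)\PP_u(\Omega)\leq2m_R^2$, we find $\int_{-R}^R|h'|\leq C_Rh_*/u$. Thus
\begin{equation}\label{E-flat}
h/h_*\to1\quad\mbox{uniformly on }[-R,R].
\end{equation}

\step{5}{Cancellation of the errors}
Let $o$ denote any quantity which vanishes when we take first the upper limit along the sequence and then $R\to\infty$. By \eqref{E-flat}, the ratio of the densities of $(z_1,z_2)$ under $\PP_u(\cdot\,|\,\Omega)$ and $\PP^\mu(\cdot\,|\,\Omega)$ tends to one uniformly. From $m_R\leq1$ we get $h_*\leq1+o$, and from $\B[\gamma]=\gamma$ we get $g(u)\PP_u(\Omega)\leq h_*^2\gamma(2\mu)$. Consequently $F(u_1)/g(u)\geq(1-o)\gamma(z_1)/\gamma(2\mu)$ on $\Omega$, and
\begin{equation}\label{E-first}
\E_u\Big[\log\frac{F(u_1)}{g(u)}\,\Big|\,\Omega\Big]\geq2\mu^2-\frac12\E^\mu z_1^2-o=\frac32\mu^2-\frac38-o .
\end{equation}
In \eqref{E-ancestral} we restrict the non-negative integrand to $\Omega$, and replace $\chi(q_1)$ by $\chi(z_1)$ using \eqref{E-score}. This gives
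$$\E_uV\geq\E^\mu\Big[\frac{3\Delta^2+d^2}2+\frac34z_1^2\Big]-\delta_M-3\mu^2-1-o=-\frac34\mu^2+\frac3{16}-\delta_M-o .$$
By \eqref{E-V}, $\E_u[V\one_{\Omega^c}]\leq C/R$. So the same lower bound holds for $\E_u[V\,|\,\Omega]$. Adding twice this bound to \eqref{E-first}, all the explicit terms cancel. By Jensen's inequality,
$$\log\E_u\Big[\frac{F(u_1)}{g(u)}e^{2V}\Big]\geq\log\PP_u(\Omega)+\E_u\Big[\log\frac{F(u_1)}{g(u)}+2V\,\Big|\,\Omega\Big]\geq-2\delta_M-o .$$
Since $e^{2\delta_M}<1+\eps$, the inequality in \eqref{E-claim} holds eventually along the sequence. This is a contradiction.
\end{proof}

\section{Propagation of the Harnack functional and upper bounds}\label{S-upper}

Fix $\eps>0$, take $M$ from Proposition \ref{P-B}, and choose $L>\max\{2M+1,\theta_0\}$ so that $f_0$ vanishes for $\theta\geq L$. Let $\mathcal A$ be the cone of functions $\varphi(x,\theta)\geq0$ such that $e^\theta\varphi$ is integrable and the weak derivative $\partial_\theta\varphi$ on $\{\theta>L\}$ satisfies $\iint_{\theta>L}\theta|\partial_\theta\varphi|<\infty$. For such $\varphi$, the profile $\varphi(x,L+\cdot)$ is admissible for almost every $x$, and we set
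$$\|\varphi\|_*:=\Big(\int_\R\N[\varphi(x,L+\cdot)]^2\,dx\Big)^{1/2}.$$
The logarithmic derivative of a sum is a weighted average of logarithmic derivatives, and $q\mapsto e^{\Gamma(u,q)}$ is convex. By Jensen's and Minkowski's inequalities, $\|\cdot\|_*$ is therefore subadditive, for integrals as well as for sums. Also $\|k\varphi\|_*\leq\|k\|_{L^\infty}\|\varphi\|_*$ for any $k=k(x)\geq0$.

\subsection{The effect of dispersal}

\begin{lemma}[Monotonicity under dispersal]\label{L-heat}
The semigroup $\Heat_t$ preserves $\mathcal A$, and $\|\Heat_t\varphi\|_*\leq\|\varphi\|_*$.
\end{lemma}

\begin{proof}
We have $\partial_\theta\Heat_t\varphi=\Heat_t\partial_\theta\varphi+t\partial_x^2\Heat_t\varphi$, and $t\partial_x^2\Heat_t$ has norm at most $C/\theta$ on $L^1(\R)$. So $\mathcal A$ is preserved, with bounds which are uniform in $t$. We prove the inequality for each $\theta$ separately. For $\theta\leq L$ it is the contraction of the heat semigroup in $L^2$.

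Let $\theta>L$. The functions $U:=\Heat_t\varphi$ and $W:=\partial_\theta\Heat_t\varphi$ solve
\begin{equation}\label{E-system}
U_t=\theta U_{xx},\qquad W_t=\theta W_{xx}+U_{xx}.
\end{equation}
Set $\ell:=\log U$, $q:=W/U$, $\Phi:=\ell+\Gamma(\theta-L,q)$ and $\sigma:=\partial_q\Gamma(\theta-L,q)$. By the choice of $L$ we have $\theta\pm\sigma\geq1$. By \eqref{E-chi}, $\sigma_x=kq_x$ for some function $0\leq k\leq\frac32$. From \eqref{E-system},
$$\Phi_t=(\theta+\sigma)(\ell_{xx}+\ell_x^2)+\theta\sigma(q_{xx}+2\ell_xq_x).$$
Consider first a smooth periodic solution of \eqref{E-system} with $U>0$. Integrating by parts over a period and using $\ell_x=\Phi_x-\sigma q_x$, we obtain
$$\frac12\frac d{dt}\int e^{2\Phi}=-\int e^{2\Phi}\Big[(\theta+\sigma)\Phi_x^2+(\theta-\sigma)\sigma^2q_x^2+k\big(q_x\Phi_x+(\theta-\sigma)q_x^2\big)\Big].$$
The bracket is at least $(1-k/4)\Phi_x^2\geq0$, as required.

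Next, take smooth compactly supported data with $|W_0|\leq CU_0$. Periodize them with a large period, and add a small positive constant to $U_0$. Then let the constant tend to zero and the period to infinity. The initial integral converges, and Fatou's lemma applies at time $t$.

Finally, for general data, multiply $(U_0,W_0)$ by the indicator of $\{|x|\leq n,\ |W_0|\leq nU_0\}$ and mollify. Neither operation increases $\int e^{2\Phi}$, the second one by subadditivity. The approximations converge in $L^1$, so the solutions converge pointwise at time $t>0$. We conclude by Fatou's lemma again.
\end{proof}

\subsection{Iteration across generations}

\begin{proposition}[Large traits are costly]\label{P-Harnack}
There is $C=C(\eps)$ such that for every $t\geq0$ one can find $N_t\geq0$ with $\|N_t\|_{L^2(\R)}\leq Ce^{(1+\eps)t}$ and
\begin{equation}\label{E-tail}
f(t,x,\theta)\leq e\big(\varrho(t,x)+N_t(x)e^{-\beta^2/2}\big)e^{-(\theta-L-\beta)^2/6}
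\end{equation}
for almost every $(x,\theta)$ and all $0\leq\beta\leq\theta-L-1$. In particular, for almost every $x$ and all $\beta\geq0$,
\begin{equation}\label{E-mean}
\int_{\theta_0}^\infty\theta f(t,x,\theta)\,d\theta\leq(\beta+C)\varrho(t,x)+CN_t(x)e^{-\beta^2/2}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $T\geq t$ and consider the iterates \eqref{E-Picard}. By induction they belong to $\mathcal A$. Set $n_k(t):=\|f^k(t)\|_*$, and note that $\|f_0\|_*=\|f_0\|_{L^2}$. Subadditivity, Lemma \ref{L-heat} and Proposition \ref{P-B} give
$$n_{k+1}(t)\leq e^{-\Lambda t}\|f_0\|_{L^2}+\int_0^te^{-\Lambda(t-s)}\big[(\Lambda+1+\eps)n_k(s)+C\|\varrho^k(s)\|_{L^2}\big]ds .$$
The functions $\varrho^k$ are uniformly bounded and converge in $L^1$, so $\|\varrho^k(s)\|_{L^2}\to\|\varrho(s)\|_{L^2}\leq Ce^s$ boundedly on $[0,T]$. Hence the $n_k$ are uniformly bounded on $[0,T]$. Taking upper limits and applying Gronwall's lemma gives $\limsup_kn_k(t)\leq Ce^{(1+\eps)t}$, with $C$ independent of $\Lambda$ and $T$.

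Along a subsequence, $f^k(t)$ and $\varrho^k(t)$ converge almost everywhere. Let $N_t(x)$ be the lower limit of $\N[f^k(t,x,L+\cdot)]$ along this subsequence. Fatou's lemma bounds its norm, and Lemma \ref{L-tail} gives \eqref{E-tail}. To get \eqref{E-mean}, write $\theta\leq(L+\beta+1)+(\theta-L-\beta-1)_+$ and integrate.
\end{proof}

\subsection{Upper bounds in space}

\begin{proposition}[Weighted estimate]\label{P-upper}
For every $\eps\in(0,1)$ there is $C$ such that
$$\iint(1+\theta)f(t,x,\theta)\,e^{(1-\eps)S(t+1,x)}\,dx\,d\theta\leq Ce^{(1+\eps)t},\qquad t\geq0 .$$
\end{proposition}

\begin{proof}
Apply Proposition \ref{P-Harnack} with $\eps/2$, and let $C_1$ be the constant in \eqref{E-mean}. Set $\kappa:=1-\eps/2$, $\tau:=t+1$ and
$$\beta(t,x):=\Big(\beta_0^3+\frac{3x^2}{4\tau}\Big)^{1/3},\qquad w:=\frac{\beta^2}2\geq S(\tau,x),$$
where $\beta_0\geq\max\{C_1,1\}$ is so large that $\kappa(\beta_0+C_1)\leq\beta_0$. We compute
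$$w_x=\frac x{2\tau\beta},\qquad w_t=-\beta w_x^2,\qquad w_{xx}\leq\frac1{2\tau\beta}.$$
Thus $\Psi:=e^{\kappa w}$ satisfies $\Psi_{xx}\leq Q\Psi$, where $Q:=\kappa^2w_x^2+\frac1{2\tau\beta}\leq\beta$, and
$$\Psi_t+(\beta+C_1)Q\Psi\leq\Psi/\tau .$$
We use \eqref{E-weak} with the bounded test function $H=h(\Psi)$, where $h(r):=R(1-e^{-r/R})$. The function $h$ is concave, with $0\leq h'\leq1$ and $rh'(r)\leq h(r)$. By \eqref{E-mean} with $\beta=\beta(t,x)$,
$$\frac d{dt}\int H\varrho\leq\Big(1+\frac1\tau\Big)\int H\varrho+C_1\int N_t\,\beta e^{-\eps w/2}\leq\Big(1+\frac1\tau\Big)\int H\varrho+C\tau^{1/4}e^{(1+\eps/2)t}.$$
Applying Gronwall's lemma and letting $R\to\infty$, we get $\int\varrho e^{\kappa w}\leq Ce^{(1+\eps)t}$. To include the factor $\theta$, multiply \eqref{E-mean} by $e^{(1-\eps)w}$, use $\beta+C_1\leq Ce^{\eps w/2}$, and integrate.
\end{proof}

\begin{corollary}[Confinement]\label{C-upper}
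Theorem \ref{T-main}(i) holds. Moreover, for $t\geq1$,
\begin{equation}\label{E-poly}
\|\varrho(t)\|_{L^1}+\|\varrho(t)\|_{L^\infty}\leq Ct^{5/4},\qquad\iint\theta f(t)\leq Ct^{9/4},\qquad[\varrho(t)]_{C^{1/2}}\leq Ct^{5/2}.
\end{equation}
\end{corollary}

\begin{proof}
Let $y>y_c$ and $|x|=yr^{5/4}$ with $r\geq t$. For $s\leq r$ and $|x'|\geq|x|-8r$, we have $S(s+1,x')\geq(y/y_c)^{4/3}r-o(r)$ as $r\to\infty$. Proposition \ref{P-upper} with small $\eps$ then shows that $\int_{|x'|\geq|x|-8r}\varrho(s)\leq Ce^{-\delta r}$. Together with \eqref{E-smoothing}, this proves Theorem \ref{T-main}(i).

In particular, the mass outside $\{|x|\leq2y_ct^{5/4}\}$ is bounded. By the Cauchy--Schwarz inequality, $m(t):=\|\varrho(t)\|_{L^1}$ satisfies
$$m'\leq m-\int\varrho^2\leq m-\frac{(m-C)_+^2}{4y_ct^{5/4}},$$
and so $m\leq Ct^{5/4}$. The other bounds follow from \eqref{E-smoothing}, from \eqref{E-rough} after splitting at $\theta=4t$, and from \eqref{E-Holder}.
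\end{proof}

\section{Lower bounds and the spreading law}\label{S-lower}

\subsection{A travelling test function}
Given $\kappa\in(\frac12,1)$, $p_0\in(0,1]$ and $c\geq1$, we set $b_0:=c/p_0$ and define, for $\xi\in\R$,
$$\nu(\xi):=\kappa\min\Big\{\frac{\xi_+}c,1\Big\},\qquad b(\xi):=\Big(b_0^3+3c\int_0^\xi\nu\Big)^{1/3},\qquad p:=\frac cb,\qquad K(\xi):=\exp\int_0^\xi p .$$
Our test function is
$$H(\xi,\theta):=K(\xi)\big(z+(1+\kappa)p(\xi)^2\chi(z)\big),\qquad z:=\theta-b(\xi).$$
The parameter $M$ in $\chi$ is chosen anew in this section.

The function $K$ is increasing, and $K(\xi)\leq e^{p_0\xi}$ with equality for $\xi\leq0$. Since $b^3\geq3\kappa c(\xi-c)_+$, we also have $\log K(\xi)\leq c+\frac12\kappa^{-1/3}(3c\xi_+)^{2/3}$. For $x,t>0$ this reads
\begin{equation}\label{E-K}
\log K(x-ct)\leq c+\kappa^{-1/3}S(t,x)\Big(1-\Big(1-\frac{2ct}x\Big)^2\Big)_+^{2/3}.
\end{equation}
So the weight $K$ compensates the decay $e^{-S}$ only near the ray $x=2ct$.

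\begin{lemma}[Differential inequality]\label{L-test}
For every $\kappa$ one can choose $M$ and $p_0$ so that the following holds for all large $c$. We have $Kz\leq H\leq2Kz_+$. Moreover, for almost every $\xi$ and every $F\geq0$ on $(\theta_0,\infty)$ with finite second moment,
$$\int_{\theta_0}^\infty\Big[(\theta\,\partial_\xi^2H-c\,\partial_\xi H)F+H\B[F]\Big]d\theta\geq\int_{\theta_0}^\infty\Big[H+\frac{1-\kappa}4p^2K(1+z^2)\Big]F\,d\theta .$$
\end{lemma}

\begin{proof}
We require $4Mp_0^2\leq1$, which gives the bounds on $H$ by \eqref{E-chi}.\step{1}{Dispersal}
We have $b'=\nu p/b$ and $p'=-\nu p^2/b^2$. On the support of $\nu'$ we have $p\geq p_0/2$ for large $c$, and so $\nu'\leq4p/(p_0^2b)$. Hence $|b''|\leq C(p_0)p^2/b^2$ and $|p''|\leq C(p_0)p^3/b^3$. Recall that $b\geq b_0\to\infty$ as $c\to\infty$. For $\mathcal L:=\theta\partial_\xi^2-c\partial_\xi$ and any functions $k(\xi)$ and $\psi(z)$,
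$$\mathcal L(k\psi)=(\theta k''-ck')\psi+(cb'k-2\theta b'k'-\theta b''k)\psi'+\theta b'^2k\psi'' .$$
Take $k=K$ and $\psi=z$, and use $\theta=b+z$ and $c=bp$. We find
$$\frac{\mathcal L(Kz)}K=z^2p^2+z\theta p'+\nu p^2-2\nu p^2\frac\theta b-\theta b''=p^2\big(z^2-\nu+o(1)(1+z^2)\big),$$
uniformly as $c\to\infty$. For $k=p^2K$ we have $k'/k=p(1+O(b^{-2}))$ and $k''/k=p^2(1+O(b^{-2}))$. The three coefficients in $\mathcal L(k\psi)$ are then $O(kp^2(1+|z|))$. So, for large $c$ and an absolute constant $C_0$,
$$|\mathcal L(p^2K\chi)|\leq C_0Mp_0^2\,p^2K(1+z^2).$$

\step{2}{Reproduction}
Since $H\leq0$ for $\theta\leq\theta_0<b$, we have $\int_{\theta_0}^\infty H\B[F]\geq\int_\R H\B[F]$. Conservation of mass and mean, together with Lemma \ref{L-variance}, gives
$$\int_\R H(\B[F]-F)\geq p^2K\int\Big[\frac{1+\kappa}2(1-z^2)-\frac4{M^2}(1+z^2)\Big]F .$$
Now observe that $z^2-\nu+\frac{1+\kappa}2(1-z^2)\geq\frac{1-\kappa}2(1+z^2)$. It remains to take $M$ large, then $p_0$ small, and finally $c$ large.
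\end{proof}

Since $H$ changes sign, we need a time at which its integral against $f$ is positive.

\begin{lemma}[A fast initial layer]\label{L-seed}
Fix $p_0\in(0,1]$ and $A>0$. For all large $T$ there is $t_*\in[1,T^{1/3}]$ such that
$$\iint(\theta-AT^{1/4})\,e^{p_0x}f(t_*)\geq\exp\big(p_0^4T^{2/3}/10\big).$$
\end{lemma}

\begin{proof}
For $\theta,m>0$ we have $G(\theta-m)\geq e^{-\theta^2}G(m)$, and so $\B[F](\theta)\geq e^{-\theta^2}\B[F](0)$ whenever $F$ is supported in $(\theta_0,\infty)$. Since $\varrho$ is bounded for $t\leq1$, Duhamel's formula gives $\int e^{p_0x}f(1,x,\theta)\,dx\geq C^{-1}e^{-\theta^2}$.

After time $1$ we drop the births. By the Feynman--Kac and Cameron--Martin formulas,
$$\int e^{p_0x}f(t,x,\theta)\,dx\geq e^{\theta p_0^2(t-1)}\int e^{p_0x}f(1,x,\theta)\,\E\Big[e^{-\int_1^t\varrho(s,X_s)\,ds}\Big]dx,$$
where $X$ is a Brownian motion with $X_1=x$, drift $2\theta p_0$ and variance $2\theta$ per unit time. By \eqref{E-poly} and the bound on the density of $X_s$, we have $\E\varrho(s,X_s)\leq Cs^{5/4}(s-1)^{-1/2}$. Apply Jensen's inequality and integrate over $|\theta-p_0^2t/2|\leq1$. This shows that $Z(t):=\iint e^{p_0x}f(t)$ satisfies
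$$\log Z(t)\geq p_0^4t^2/4-O(t^{7/4}).$$

Set $\varphi(t):=\log Z(t)-(1+p_0^2(AT^{1/4}+1))t$. For large $T$,
$$\varphi(1)<p_0^4T^{2/3}/10<\varphi(T^{1/3}).$$
Hence $\varphi\geq p_0^4T^{2/3}/10$ and $\varphi'\geq0$ on a subset of $[1,T^{1/3}]$ of positive measure. By \eqref{E-weak}, $Z'\leq Z+p_0^2\iint\theta e^{p_0x}f$. So at almost every point $t_*$ of that subset, $\iint(\theta-AT^{1/4})e^{p_0x}f\geq Z\geq e^\varphi$.
\end{proof}

\subsection{The leading edge}

\begin{proposition}[Sharp lower bound]\label{P-lower}
For every $y\geq y_c$ and $\eta>0$,
$$\liminf_{T\to\infty}\frac1T\log\int_{|x-yT^{5/4}|<\eta T^{5/4}}\int_{\theta>(a(y)-\eta)\sqrt T}f(T)\,d\theta\,dx\geq1-\Big(\frac y{y_c}\Big)^{4/3}.$$
\end{proposition}

\begin{proof}
By continuity we may assume that $y>y_c$. Fix $\eta'\in(0,\min\{\eta,y/2\})$. Choose $y_1\in(y_c,y)$ close to $y_c$, and then $\kappa$ close to one, so that for some $\delta>0$
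\begin{equation}\label{E-choices}
\kappa^{-1/3}\Big(\frac{y_1}{y_c}\Big)^{4/3}\Big(1-\Big(\frac y{y_1}-1\Big)^2\Big)_+^{2/3}\leq1-\delta,\qquad\kappa^{-1/3}\Big(1-\frac{\eta'^2}{(y+\eta')^2}\Big)^{2/3}\leq1-3\delta .
\end{equation}
Take $M$ and $p_0$ from Lemma \ref{L-test}. For large $T$, set
$$c:=\frac y2T^{1/4},\qquad x_0:=T^{3/4},\qquad\xi:=x-ct-x_0,\qquad Y(t):=e^{-t}\iint H(\xi,\theta)f(t,x,\theta).$$

\step{1}{Initialization}
Let $t_*$ be given by Lemma \ref{L-seed} with $AT^{1/4}=b_0$. For $\xi\leq0$ we have $H\geq e^{p_0\xi}(\theta-b_0)$. For $\xi>0$ we have $x>x_0$ and $b\leq x$, so the same inequality holds up to an error $(\theta+x)e^{p_0\xi}$. If $x>x_0$, then $S(t_*+1,x)\geq C^{-1}T^{1/36}x$. Thus Proposition \ref{P-upper} gives $\iint_{x>x_0}(\theta+x)e^xf(t_*)\leq1$. Since $ct_*=O(T^{7/12})$, we obtain
\begin{equation}\label{E-start}
Y(t_*)\geq\exp\big(-p_0x_0+T^{3/5}\big).
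\end{equation}

\step{2}{Competition is negligible}
Let $t\in[t_*,T]$ and $X(t):=y_1t^{5/4}+T^{1/2}$. For $x\geq X(t)$ we have $p\geq1/x$, so Theorem \ref{T-main}(i) gives $\varrho\leq\frac{1-\kappa}4p^2$. Since $H\leq K(1+z^2)$, the term $-\varrho H$ in \eqref{E-weak} is absorbed in this region by the gain in Lemma \ref{L-test}. For $x\leq X(t)$ we use $H\leq2\theta K$ and \eqref{E-poly}. Altogether,
$$Y'(t)\geq-T^4e^{-t}K\big(X(t)-ct-x_0\big).$$
If $y_1t^{5/4}\leq ct$, then the last factor is at most $\exp(-p_0x_0+T^{1/2})$. Otherwise $t\geq T/16$, and we apply \eqref{E-K} at $x=y_1t^{5/4}\geq X(t)-x_0$, where $2ct/x\geq y/y_1$. By \eqref{E-choices}, the last factor is then at most $e^{c+(1-\delta)t}$. In both cases the total loss is negligible compared with \eqref{E-start}. Therefore
\begin{equation}\label{E-end}
2\iint z_+Kf(T)\geq e^TY(T)\geq e^{T-x_0}.
\end{equation}

\step{3}{Localization}
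On $\{x\leq cT\}$ we have $K\leq1$, so this set contributes $O(T^{9/4})$ to \eqref{E-end}. Suppose next that $x>cT$ and $|x-yT^{5/4}|\geq\eta'T^{5/4}$. Then $S(T,x)\geq T/3$, and $K\leq e^{c+(1-3\delta)S(T,x)}$ by \eqref{E-K} and \eqref{E-choices}. By Proposition \ref{P-upper} with $\eps=\delta/4$, such points contribute $O(e^{(1-\delta/3)T})$.

Hence \eqref{E-end} still holds, up to a factor $2$, when the integral is restricted to $|x-yT^{5/4}|<\eta'T^{5/4}$ and $b<\theta<T^2$. Here the truncation at $T^2$ is allowed by \eqref{E-rough}. On this set,
$$\log K\leq c+\kappa^{-1/3}\Big(\frac{y+\eta'}{y_c}\Big)^{4/3}T,\qquad b\geq(1-o(1))\Big(\frac{3\kappa y(y-2\eta')}4\Big)^{1/3}\sqrt T .$$
We conclude by letting $T\to\infty$, then $\kappa\to1$, and finally $\eta'\to0$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{T-main}]
Item (i) is contained in Corollary \ref{C-upper}.

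\step{1}{A logistic inequality behind the front}
Reflecting $x$ if necessary, we may assume in (ii) that $I$ contains an interval $[y-\eta,y+\eta]\subset(0,y_c)$. For large $t$, set $I_t:=t^{5/4}[y-\eta,y+\eta]$ and $T:=(y/y_c)^{4/5}t$. Given $0<\eps\leq\frac1{25}$, define
$$\zeta(x):=\cos\Big(\frac{\pi(x-yt^{5/4})}{2\eta t^{5/4}}\Big)\one_{I_t}(x),\qquad\omega(\theta):=\theta-\theta_0+\eps,\qquad m(s):=\iint\zeta\omega f(s).$$
Proposition \ref{P-lower} at $y_c$ gives $m(T)\geq e^{-o(t)}$.

Since $\int z_+G(z)\,dz>\frac14$, the integral $\int(\theta-\theta_0)_+\B[F]$ is at least $\frac14\int F$. By conservation of mass and mean, it is also at least $\int(\theta-\theta_0)F$. Hence $\int\omega F\leq(1+4\eps)\int_{\theta_0}^\infty\omega\B[F]$. Moreover, $\zeta''\geq-Ct^{-5/2}\zeta$ in the sense of distributions. We use \eqref{E-weak} with a mollification of $\zeta$, and control the traits $\theta>4t$ by \eqref{E-rough}. This yields
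\begin{equation}\label{E-logistic}
m'(s)\geq\Big(1-5\eps-\sup_{I_t}\varrho(s)\Big)m(s)-e^{-t},\qquad T\leq s\leq t .
\end{equation}

\step{2}{Proof of (ii)}
Suppose that $\sup_{I_t}\varrho(s)\geq\frac14$. By the H\"older bound in \eqref{E-poly}, $\varrho(s)\geq\frac18$ on a subinterval of $I_t$ of length $C^{-1}t^{-5}$, and therefore $m(s)\geq t^{-12}$. It follows that $m'\geq m/2$ whenever $e^{-t/2}\leq m<t^{-12}$. So $m$ is at least $t^{-12}$ from some time $T+o(t)$ up to time $t$. Splitting again at $\theta=4t$, we obtain $\int_{I_t}\varrho(t)\geq t^{-13}/10$, which proves the first claim.

For the second claim we may take $\delta$ so small that $(1-\delta)t>T$. On $[(1-\delta)t,t]$ we then have $t^{-12}\leq m\leq t^3$. Dividing \eqref{E-logistic} by $m$ and integrating gives
$$\frac1{\delta t}\int_{(1-\delta)t}^t\sup_{I_t}\varrho(s)\,ds\geq1-5\eps-o(1),$$
and $\eps$ is arbitrary.

\step{3}{Proof of (iii)}
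The upper bound follows from Proposition \ref{P-upper} and the mass bound in \eqref{E-poly}. If $I$ meets $(-y_c,y_c)$, the lower bound follows from (ii). Otherwise it follows from Proposition \ref{P-lower}, applied to $f$ or to its reflection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-trait}]
By Theorem \ref{T-main}(iii), the mass in $\{x>yt^{5/4}\}$ is $\exp[(1-a^2/2)t+o(t)]$. By Proposition \ref{P-upper}, the mass in $\{x>t^2\}$ is smaller than any exponential. On $\{yt^{5/4}<x\leq t^2\}$ we use \eqref{E-tail} with $\beta=a\sqrt t$. The mass with $\theta\geq(a+\eta)\sqrt t$ in that region is at most
$$Ce^{-(\eta\sqrt t-L)^2/6}\Big(\int_{x>yt^{5/4}}\varrho(t)\,dx+te^{(1+\eps-a^2/2)t}\Big).$$
As $\eps$ is arbitrary, this proves the first claim. Apply Proposition \ref{P-lower} at points decreasing to $\max\{y,y_c\}$. It shows that the proportion with $\theta>(a-\eta)\sqrt t$ is $e^{-o(t)}$. Together with the first claim, this proves the second one.
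\end{proof}

\section{Conclusions and perspectives}\label{S-conclusions}

We have shown that sexual reproduction lowers the acceleration exponent of the cane toads equation from $3/2$ to $5/4$, and that the constant predicted in \cite{DL} is exact. Step 2 in the proof of Proposition \ref{P-lower} shows why competition does not change this constant. The individuals which build the front at time $T$ can be followed along a straight ray, and this ray stays ahead of the convex curve $x=y_ct^{5/4}$.

Two questions remain open. The first is the behavior in the wake of the front, where $\varrho$ should converge to one and the mean trait should be frozen at its value at the time of invasion. The second is the size of the correction to the position of the front. Our use of compactness in Proposition \ref{P-B} gives no rate, and a quantitative version of that inequality would be a first step.

\appendix

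\section{Nondimensionalization}\label{A-units}

With a birth rate $r$ and a carrying capacity $\varrho_*$, the model reads
$$\partial_tf=\theta\,\partial_x^2f+r\big(\B[f]-\varrho f/\varrho_*\big).$$
Define
$$\hat t:=rt,\qquad\hat\theta:=\frac\theta{\sqrt2\lambda},\qquad\hat x:=\Big(\frac r{\sqrt2\lambda}\Big)^{1/2}x,\qquad\hat f:=\frac{\sqrt2\lambda}{\varrho_*}f .$$
Then $\hat f$ solves \eqref{E-main} with segregational variance $\frac12$ and minimal trait $\theta_0/(\sqrt2\lambda)$. For $r=\varrho_*=1$, the constants of Table \ref{tab} become \eqref{E-constants}, and the rate $\hat\eta^2/6$ in the proof of Theorem \ref{T-trait} becomes $\eta^2/(12\lambda^2)$. In general, the front is located at $4\sqrt{\lambda/3}\;r^{3/4}t^{5/4}$ to leading order, independently of $\theta_0$ and $\varrho_*$.

\end{document}
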